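\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb,amsthm,amsfonts,amsmath}
\usepackage{hyperref}

\newcommand\Y{\mathbb Y}
\newcommand\Z{\mathbb Z}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\PP{\mathsf P}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\de{\delta}
\newcommand\la{\lambda}
\newcommand\tth{\theta}
\newcommand\eps{\varepsilon}
\newcommand\MM{\mathfrak M}
\newcommand\cF{\mathcal F}
\newcommand\cE{\mathcal E}
\newcommand\cH{\mathcal H}
\newcommand\cL{\mathcal L}
\newcommand\cO{\mathcal O}
\newcommand\cV{\mathcal V}
\newcommand\wh{\widehat}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\ad{\operatorname{ad}}
\newcommand\sh{\operatorname{s}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
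\numberwithin{equation}{section}

\begin{document}

\title[Symmetric functions of the Meixner class]
{Orthogonality measures for the symmetric functions of the Meixner class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the moment problem for the Laguerre and Meixner symmetric functions,
for every Jack parameter and all complex values of the other parameters. An
orthogonality measure exists exactly when the obvious reality and positivity
conditions hold. It is then unique, and the functions form an orthogonal basis.
The range includes a new region, of Meixner--Pollaczek type.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Preface}

Let $\Sym$ be the algebra of symmetric functions over $\R$. Olshanski
\cite{Ol12} constructed two inhomogeneous bases in it: the Laguerre functions,
with parameters $(z,z')$, and the Meixner functions, with parameters
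$(z,z',\xi)$. For all complex parameters they are orthogonal with respect to a
formal moment functional. The main theorems of \cite{Ol12} treat the case when
$(z)_\nu(z')_\nu\ge0$ for all partitions $\nu$ and $0<\xi<1$. The functional is
then the expectation under an explicit measure, on the Thoma cone or on Young
diagrams, and the functions form an orthogonal basis in its $L^2$ space. A Jack
parameter was added by Petrov \cite{Pe13} in the Meixner case, and by
Desrosiers--Halln\"as \cite{DH12} and Korotkikh \cite{Ko18} in the Laguerre
case.

Two questions remain. For which parameters does an orthogonality measure exist?
Is it determined by the functional? General theory answers neither. Already in
two variables, a functional that is nonnegative on squares need not come from a
measure \cite{BCJ79}. Carleman's criterion does not apply either: even for one
particle, the $n$th moment of the power sum $p_k$ grows like $(kn)!$.
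We answer both questions.

\subsection{Description of results}

1) For a Jack parameter $\tth>0$ we consider a single family
$\MM_\nu\in\Sym\otimes\C$, depending polynomially on four complex parameters
$z,z',A,B$ (Definition \ref{def:M}). For $A=B=1$ it is the Laguerre family. For
$A\ne B$ it is the Meixner family with $\xi=A/B$, rescaled by $B-A$. We exclude
only the trivial case $ABzz'=0$.

\medskip

2) The main result is Theorem \ref{thm:main}. \emph{An orthogonality measure
exists if and only if}
$$
A+B\in\R\qquad\text{\emph{and}}\qquad
(AB)^{|\nu|}(z)_\nu(z')_\nu\ge0\quad\text{\emph{for all} }\nu.
$$
\emph{It is unique among all probability measures on the space $\R^\infty$ of
real specializations of\/ $\Sym$. The functions $\MM_\nu$ of nonzero norm form
an orthogonal basis in its $L^2$ space.}

\medskip

3) Besides real $\xi$, these conditions allow the whole circle $|\xi|=1$, where
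$A=\bar B$. There the z-measure on Young diagrams has complex weights and is not
summable, so it cannot serve. We call the corresponding $\MM_\nu$ the
\emph{Meixner--Pollaczek symmetric functions}. Their orthogonality measure
appears to be new even for $\tth=1$. Uniqueness on $\R^\infty$ appears to be new
for the known measures too.

\medskip

4) The measure is the law of an exponentially decaying random distribution on
the line (Proposition \ref{prop:profile}). It depends continuously on the
parameters, so the Laguerre measure is a limit of both the Meixner and the
Meixner--Pollaczek measures (Corollary \ref{cor:limit}).

\medskip

5) The proof rests on one identity, \eqref{eq:keyhat}. It expresses the
commutator of a linear statistic with the degree operator through a single
symmetric operator on an auxiliary space. By the spectral theorem, this
commutator is small for \emph{bounded} test functions, however fast the power
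sums grow.

\medskip

6) For $\tth=1$, the Appendix extends the existence criterion to arbitrary
three-term recurrences.

\subsection{Notes}

Kerov's $\mathfrak{sl}(2)$ operators were applied to z-measures by Okounkov
\cite{Ok01}, and Petrov \cite{Pe13} obtained the Meixner functions as their
matrix elements. In one variable, the link between the three classical families
and the three types of elements of $\mathfrak{su}(1,1)$ is well known
\cite{MR91}. For Meixner--Pollaczek polynomials in finitely many variables see
\cite{FW17}.

The auxiliary operator is built from the Lax operator of Nazarov and Sklyanin
\cite{NS13}. Moll \cite{Mo20} applied that operator to Jack measures, Mickler
and Moll \cite{MM23} found its spectral decomposition, and Lemma \ref{lem:lax}
is close to the computations of \cite{Mi23}. Lemma \ref{lem:comm} is a variant
of Nelson's commutator theorem \cite[\S X.5]{RS}. Deriving uniqueness from
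essential self-adjointness is an idea of Fuglede \cite{Fu83}.

Other orthogonality measures on $\Sym$, living on $q$-lattices, were obtained by
large-$N$ limits in \cite{CO18}. As noted in \cite{Ol17}, orthogonality of
Rains' lifted Koornwinder functions \cite{Ra05} is understood only formally. We
do not settle that case for $q\ne t$. Nor do we find an explicit formula for the
Meixner--Pollaczek measure: it is constructed as a spectral measure.

\section{The classical polynomials}

Define monic polynomials $M_n(x)$ by
\begin{equation}\label{eq:rec}
xM_n=M_{n+1}+(A+B)\big(n+\tfrac b2\big)M_n+AB\,n(n+b-1)M_{n-1}.
\end{equation}
Their moment functional has variance $ABb$ and third central moment
$(A+B)ABb$. Let $b>0$, $AB>0$ and $A+B\in\R$. Up to an affine change of
variable, the $M_n$ are Meixner polynomials if $A\ne B$ are real, Laguerre
polynomials if $A=B$, and Meixner--Pollaczek polynomials otherwise
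\cite[Ch.~9]{KLS10}. For $B=\bar A=e^{i\omega}$, $0<\omega<\pi$, the weight is
proportional to
\begin{equation}\label{eq:MP}
\exp\Big(\frac{(\pi-2\omega)x}{2\sin\omega}\Big)
\Big|\Gamma\Big(\frac b2+\frac{ix}{2\sin\omega}\Big)\Big|^2dx,\qquad x\in\R.
\end{equation}

\section{The symmetric functions of the Meixner class}

\subsection{Preliminaries}

Fix $\tth>0$ and put $\de=1-\tth$. Let $\Y$ be the set of Young diagrams and
$\Sym_\C=\Sym\otimes\C$. We use the Jack inner product
$\langle p_\la,p_\mu\rangle=\de_{\la\mu}z_\la\tth^{-\ell(\la)}$ and the dual
bases $P_\la$ and $Q_\la=b_\la P_\la$ of Jack functions \cite[\S VI.10]{Ma95}.
Thus $b_\la=\langle Q_\la,Q_\la\rangle>0$. Put
$$
\dim(\mu,\la)=\langle p_1^{|\la|-|\mu|}P_\mu,Q_\la\rangle .
$$
The content of a box $\square=(i,j)$ is $c(\square)=(j-1)-\tth(i-1)$. We write
$(z)_{\la/\mu}=\prod_{\square\in\la/\mu}(z+c(\square))$. The notation
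$\la+\square$ always means that $\square$ is an addable box of $\la$. Distinct
addable boxes have distinct contents.

The algebra of shifted symmetric functions on $\Y$ is freely generated by the
functions $k\sum_{\square\in\la}c(\square)^{k-1}$, $k\ge1$, whose top degree
terms are the $p_k$. By \cite[(2.2), (2.3), (5.2)]{OO97}, it contains an element
$Q^*_\mu$ with top degree term $Q_\mu$ such that
\begin{equation}\label{eq:OO}
Q^*_\mu(\la)=b_\mu\,\frac{|\la|!}{(|\la|-|\mu|)!}\,
\frac{\dim(\mu,\la)}{\dim(\varnothing,\la)}
\end{equation}
for $\la\supseteq\mu$, and $Q^*_\mu(\la)=0$ otherwise.

\subsection{Definition}

Let $z,z',A,B\in\C$ with $ABzz'\ne0$. We abbreviate
\begin{gather*}
\eps=B-A,\qquad \kappa=\tfrac12(z+z'+\de),\qquad m=\kappa-\de,\qquad
\sh(x)=2\sinh\tfrac x2,\\
\rho(c)=AB(z+c)(z'+c),\qquad \rho_\nu=\prod_{\square\in\nu}\rho(c(\square)).
\end{gather*}
For $\eps\ne0$, identify $\Sym_\C$ with the algebra of shifted symmetric
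functions by
\begin{equation}\label{eq:pk}
\sum_{k\ge1}p_k(\la)\frac{\tau^{k-1}}{k!}
=\eps\sum_{\square\in\la}e^{\eps\tau(c(\square)+\kappa)}
+\frac\eps2\,\frac{\sh(z\eps\tau)\sh(z'\eps\tau)}{\sh(\eps\tau)\sh(\tth\eps\tau)}.
\end{equation}
Let $F_\mu\in\Sym_\C$ correspond to $\eps^{|\mu|}Q^*_\mu$. The function
$\eps^{-k}p_k(\la)$ does not depend on $\eps$. It equals
$k\sum c(\square)^{k-1}$ plus lower terms, with coefficients polynomial in
$z,z'$. Hence $F_\mu=Q_\mu+\sum_{j\ge1}\eps^jF_{\mu,j}$, where $F_{\mu,j}$ is
homogeneous of degree $|\mu|-j$ and polynomial in $z,z'$. This defines $F_\mu$
for $\eps=0$ too.

\begin{definition}\label{def:M}
For $\nu\in\Y$ set
$$
\MM_\nu=\sum_{\mu\subseteq\nu}(-A)^{|\nu|-|\mu|}\,
\frac{\dim(\mu,\nu)}{(|\nu|-|\mu|)!}\,(z)_{\nu/\mu}(z')_{\nu/\mu}\,F_\mu .
$$
\end{definition}

These elements form a basis of $\Sym_\C$, since $\MM_\nu=Q_\nu+{}$lower degree
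terms. For $A=B=1$ they are the Laguerre functions of \cite{Ol12,Ko18}. For
$A=\xi/(1-\xi)$ and $B=1/(1-\xi)$, viewed as functions on $\Y$, they are the
Meixner functions of \cite{Ol12,Pe13}. In the range considered in \cite{Ol12},
our generators \eqref{eq:pk} differ from the ones used there by a real
triangular substitution, which does not affect the moment problem. The present
choice has the advantage of remaining the correct real form when $\eps$ is
imaginary.

\section{The operator model}

\subsection{The Lax operator}

Let $\cF$ be a second copy of $\Sym_\C$, and let $\cE=\cF[w]$ with $\deg w=1$.
Extend the inner product to a complex bilinear form on $\cF$ and $\cE$, the
powers of $w$ being orthonormal. A superscript $t$ denotes transposition for
this form. Let $N$ be the degree operator, $\iota\colon\cF\to\cE$ the inclusion,
and $S$ multiplication by $w$. For $k\ge1$, let $a_{-k}$ be multiplication by
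$p_k$ and $a_k=a_{-k}^t=\tth^{-1}k\,\partial/\partial p_k$. The Lax operator
$$
L=\tth\sum_{k\ge1}\big(a_{-k}(S^t)^k+a_kS^k\big)+\de\,w\partial_w
$$
on $\cE$ is real, symmetric, and preserves degree. Resolvents below are formal
series at infinity.

\begin{theorem}[\cite{NS13,MM23}]\label{thm:NS}
The series $G(u)=\iota^t(u-L)^{-1}\iota$ acts on $P_\la$ by the scalar
$$
G_\la(u)=\frac1u\prod_{\square\in\la}
\frac{(u-c(\square))(u-c(\square)-\de)}{(u-c(\square)-1)(u-c(\square)+\tth)} .
$$
The space $\cE$ has a real orthonormal basis $\{e_{\la,\square}\}$, with
$\square$ addable to $\la$, such that
$Le_{\la,\square}=c(\square)e_{\la,\square}$. For fixed $\la$, these vectors
span the $L$-cyclic subspace generated by $\iota P_\la$.
\end{theorem}

This is \cite[Theorems 1.4 and 2.2]{MM23} with $\varepsilon_1=1$,
$\varepsilon_2=-\tth$ and $V_k=\tth p_k$. Put
$$
\al=S^tL\iota=\tth\sum_{k\ge0}S^k\iota\,a_{k+1},\qquad \al'=\al^t .
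$$
The definitions give at once
\begin{equation}\label{eq:easy}
\iota^tL\iota=0,\qquad L\iota=S\al,\qquad \al'\al=\tth N,\qquad S^tLS=L+\de .
\end{equation}

\begin{lemma}\label{lem:lax}
{\rm(i)} $G(u)^{-1}=u-\al'(u-\de-L)^{-1}\al$.

{\rm(ii)} For every polynomial $f$,
$$
\al'f(L)\iota\,P_\la=\tth\sum_\square f(c(\square))\dim(\la,\la+\square)\,P_{\la+\square}.
$$

{\rm(iii)} The vector $\al'e_{\la,\square}$ is a multiple of $P_{\la+\square}$,
and $Se_{\la,\square}$ is a linear combination of the vectors
$e_{\la+\square,\square'}$.
\end{lemma}

\begin{proof}
Write $R(u)=(u-L)^{-1}$. Since $SS^t+\iota\iota^t=1$, we have
$LS=S(L+\de)+\iota\al'$. Hence $SR(u-\de)=R(u)S-R(u)\iota\al'R(u-\de)$.
Applying $\iota^t$ gives
\begin{equation}\label{eq:RS}
\iota^tR(u)S=G(u)\,\al'R(u-\de).
\end{equation}
Now (i) follows from $1=\iota^tR(u)(u-L)\iota=uG(u)-\iota^tR(u)S\al$.

Next, $[L,a_{-1}]=S$, so $[G(u),a_{-1}]=\iota^tR(u)SR(u)\iota$. By
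\eqref{eq:RS},
$$
\al'R(u-\de)R(u)\iota=a_{-1}-G(u)^{-1}a_{-1}G(u).
$$
The right-hand side sends $P_\la$ to a combination of the $P_{\la+\square}$.
The coefficient of $P_{\la+\square}$ is $\dim(\la,\la+\square)$ times
$$
1-\frac{G_\la(u)}{G_{\la+\square}(u)}=\frac{\tth}{(u-c-\de)(u-c)},
\qquad c=c(\square).
$$
The coefficient of $u^{-k-2}$ in $(u-c-\de)^{-1}(u-c)^{-1}$ is a polynomial in
$c$ of degree exactly $k$. This proves (ii).

Finally, $e_{\la,\square}=f(L)\iota P_\la$ for a polynomial $f$ vanishing at the
contents of the other addable boxes. So (ii) gives the first claim of (iii). By
\eqref{eq:RS}, every $\iota^tL^kSe_{\la,\square}$ is then a multiple of
$P_{\la+\square}$. Thus $Se_{\la,\square}$ is orthogonal to the cyclic subspace
of $\iota P_\mu$ for each $\mu\ne\la+\square$.
\end{proof}

\subsection{Kerov's operators}

On $\cF$ define
$$
U=za_{-1}+\tth\sum_{k\ge1}a_{-k-1}a_k,\qquad
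D=z'a_1+\tth\sum_{k\ge1}a_{-k}a_{k+1}.
$$
On $\cE$, let the same letters denote $U+w^2\partial_w+w$ and $D+\partial_w$.
Put
\begin{gather*}
\be=(L+z)\iota,\qquad \be'=\iota^t(L+z'),\\
L_0=L+\kappa,\qquad L_+=(L+z)S,\qquad L_-=S^t(L+z').
\end{gather*}
On $\cF$ we have
\begin{equation}\label{eq:bil}
\tth U=\al'\be,\qquad \tth D=\be'\al,\qquad 2\tth N_0=\al'\al+\be'\be,
\end{equation}
where $N_0=N+zz'/(2\tth)$. By Lemma \ref{lem:lax}(ii) and transposition,
\begin{equation}\label{eq:UD}
\begin{aligned}
UP_\la&=\sum_\square(z+c(\square))\dim(\la,\la+\square)P_{\la+\square},\\
DQ_\nu&=\sum_{\mu+\square=\nu}(z'+c(\square))\dim(\mu,\nu)Q_\mu .
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:table}
The commutators with $U$ and $D$ are as follows:
$$
\begin{array}{c|ccccccc}
X&\al&\be&\al'&\be'&L_-&L_0&L_+\\ \hline
{[U,X]}&-\be&0&0&-\al'&-2L_0&-L_+&0\\
{[D,X]}&0&\al&\be'&0&0&L_-&2L_0
\end{array}
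$$
\end{lemma}

\begin{proof}
With the convention $a_0=z/\tth$, for $k\ge1$ we have
\begin{gather*}
[U,a_{-k}]=ka_{-k-1},\qquad [U,a_k]=-ka_{k-1},\qquad
[U,w\partial_w]=-w\partial_wS,\\
[U,S^k]=kS^{k+1},\qquad [U,(S^t)^k]=-k(S^t)^{k-1},\qquad
[U,\iota]=S\iota,\qquad [U,\iota^t]=0 .
\end{gather*}
The sums in $[U,L]$ telescope:
$$
[U,L]=-\tth\sum_{k\ge1}a_{-k}(S^t)^{k-1}-\tth\sum_{k\ge0}a_kS^{k+1}
-\de\,w\partial_wS=-(L+z)S .
$$
The first row now follows from the Leibniz rule and \eqref{eq:easy}. For
example,
\begin{gather*}
[U,\al]=-L\iota-S^t(L+z)S\iota+S^tLS\iota=-\be,\\
[U,L_-]=-(L+z')-S^t(L+z)S=-2L_0 .
\end{gather*}
The second row is obtained by transposing and exchanging $z$ with $z'$.
\end{proof}

\subsection{The multiplication operators}

In this subsection $\eps\ne0$. Let $\cO$ be the algebra of operators on
$\cF\oplus\cE$ generated by the two projections and the seven operators of Lemma
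\ref{lem:table}. The derivations $\ad U$ and $\ad D$ are locally nilpotent on
$\cO$. Hence
$$
g=\exp(A\ad D)\circ\exp(-\eps^{-1}\ad U)
$$
is an automorphism of $\cO$. From the table,
\begin{equation}\label{eq:g}
\begin{gathered}
\eps g(\al)=B\al+\be,\qquad g(\be)=A\al+\be,\\
g(\al')=\al'+A\be',\qquad \eps g(\be')=\al'+B\be',\\
\eps g(L_0)=\cL:=L_++(A+B)L_0+AB\,L_- .
\end{gathered}
\end{equation}

Given two series $Y^\pm(x)=x+O(1)$ with operator coefficients, define $C^\pm$
and $W[Y^+,Y^-]$ by
\begin{gather}
\log\frac{Y^\pm(x)}x=-\sum_{j\ge1}\frac{C^\pm_j}{jx^j},\qquad
C^\pm(\tau)=1+\sum_{j\ge1}C^\pm_j\frac{\tau^j}{j!},\notag\\
W[Y^+,Y^-](\tau)=\eps\,\frac{e^{\eps\de\tau/2}C^-(\tau)-e^{-\eps\de\tau/2}C^+(\tau)
-\sh((z+z')\eps\tau)}{2\sh(\eps\tau)\sh(\tth\eps\tau)}.\label{eq:W}
\end{gather}
For $F\in\Sym_\C$, let $F^\circ$ be the diagonal operator
$P_\la\mapsto F(\la)P_\la$ on $\cF$.

\begin{proposition}\label{prop:X}
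The operators $p_k^\circ$ belong to $\cO$. The commuting operators
$X_k=g(p_k^\circ)$ have the following properties.

{\rm(i)} $\sum_{k\ge1}X_k\tau^{k-1}/k!=W[Y^+,Y^-](\tau)$, where
\begin{align*}
Y^-(x)&=x-\eps m-\eps(\al'+A\be')(x-\cL)^{-1}(B\al+\be),\\
Y^+(x)&=x+\eps m+\eps(\al'+B\be')(x-\cL)^{-1}(A\al+\be).
\end{align*}

{\rm(ii)} $X_1=U+(A+B)N_0+AB\,D$, and for $k\ge0$
$$
[X_{k+1},N]=\frac{k+1}\tth\,\big(AB\,\be'\cL^k\al-\al'\cL^k\be\big).
$$

{\rm(iii)} Write $F(X)$ for the result of substituting $X_k$ for $p_k$ in $F$.
Then $\MM_\nu(X)1=(z)_\nu Q_\nu$.
\end{proposition}

\begin{proof}
(i) Put $u=x/\eps-\kappa$. By Lemma \ref{lem:lax}(i) and the identity
$$
(u+z)(u+z')-(L+z)(L+z')=(u-L)(u+L+z+z'),
$$
we have
\begin{align*}
Y_0^-(x)&:=\eps\,G(u+\de)^{-1}=x-\eps m-\eps^2\al'(x-\eps L_0)^{-1}\al,\\
Y_0^+(x)&:=\eps(u+z)(u+z')G(u)=x+\eps m+\eps^2\be'(x-\eps L_0)^{-1}\be .
\end{align*}
These series are diagonal and have coefficients in $\cO$. For a scalar rational
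function $Y(x)$, the series $C(\tau)$ is the sum of $e^{x\tau}$ over its zeros
minus the same sum over its poles. So Theorem \ref{thm:NS} gives, on $P_\la$,
\begin{align*}
e^{\eps\de\tau/2}C^-(\tau)&=e^{(z+z')\eps\tau/2}
+\sh(\eps\tau)\sh(\tth\eps\tau)\sum_{\square\in\la}e^{\eps\tau(c(\square)+\kappa)},\\
e^{-\eps\de\tau/2}C^+(\tau)&=2\cosh\tfrac{(z-z')\eps\tau}2-e^{\eps\de\tau/2}C^-(\tau).
\end{align*}
Comparing with \eqref{eq:pk}, we get
$W[Y_0^+,Y_0^-]=\sum p_k^\circ\tau^{k-1}/k!$. In particular $p_k^\circ\in\cO$.
Now apply $g$ and use \eqref{eq:g}.

(ii) By \eqref{eq:bil} and \eqref{eq:g}, on $\cF$ we have
\begin{gather*}
g(U)=U+2AN_0+A^2D,\qquad \eps^2g(D)=U+2BN_0+B^2D,\\
\eps g(N_0)=U+(A+B)N_0+AB\,D .
\end{gather*}
The last operator is $X_1$, because $p_1^\circ=\eps N_0$. These formulas also
give
\begin{equation}\label{eq:N0}
\eps^2N_0=(A+B)\eps\,g(N_0)-B\,g(U)-A\eps^2g(D).
\end{equation}
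Let $T$ be the diagonal operator with eigenvalues
$\sum_{\square\in\la}(\eps(c(\square)+\kappa))^k$. Then $p^\circ_{k+1}$ differs
from $(k+1)\eps T$ by a constant. We have $[T,N_0]=0$, and Lemma
\ref{lem:lax}(ii) and its transpose give
$$
\tth[T,U]=\al'(\eps L_0)^k\be,\qquad \tth[T,D]=-\be'(\eps L_0)^k\al .
$$
Therefore, by \eqref{eq:N0},
\begin{align*}
\tth\eps^2[g(T),N]&=-B(\al'+A\be')\cL^k(A\al+\be)+A(\al'+B\be')\cL^k(B\al+\be)\\
&=\eps\big(AB\,\be'\cL^k\al-\al'\cL^k\be\big).
\end{align*}

(iii) In the completion of $\cF$, formula \eqref{eq:UD} gives
$$
e^{aU}P_\mu=\sum_{\la\supseteq\mu}a^{|\la|-|\mu|}(z)_{\la/\mu}
\frac{\dim(\mu,\la)}{(|\la|-|\mu|)!}P_\la .
$$
Take $a=1/\eps$. By \eqref{eq:OO}, $F_\mu^\circ e^{aU}1=(z)_\mu e^{aU}Q_\mu$.
Since $D1=0$, it follows that
$$
F_\mu(X)1=e^{AD}e^{-aU}F_\mu^\circ e^{aU}1=(z)_\mu e^{AD}Q_\mu .
$$
Substitute this in Definition \ref{def:M} and use \eqref{eq:UD} again. The
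result is $\MM_\nu(X)1=(z)_\nu e^{AD}e^{-AD}Q_\nu$.
\end{proof}

\subsection{Symmetrization}

We now allow $\eps=0$. For each content $c$ choose a square root $r(c)$ of
$\rho(c)$. Put $r_\nu=\prod_{\square\in\nu}r(c(\square))$, and
\begin{gather*}
\wh\be=r(L)\iota,\qquad \wh\cL=r(L)S+(A+B)L_0+S^tr(L),\\
\wh Y^-(x)=x-\eps m-\eps B^{-1}(B\al+\wh\be)^t(x-\wh\cL)^{-1}(B\al+\wh\be),\\
\wh Y^+(x)=x+\eps m+\eps A^{-1}(A\al+\wh\be)^t(x-\wh\cL)^{-1}(A\al+\wh\be).
\end{gather*}
The series $C^\pm-1$ built from $\wh Y^\pm$ are divisible by $\eps$. The
denominator in \eqref{eq:W} is $\eps^2\tau^2$ times an invertible power series
in $\eps\tau$. So $W[\wh Y^+,\wh Y^-]$ is defined for $\eps=0$ as well. The
matrix entries of its coefficients are polynomials in $A^{\pm1}$, $B^{\pm1}$,
$z+z'$ and finitely many $r(c)$, with real coefficients.

\begin{proposition}\label{prop:hat}
We have $W[\wh Y^+,\wh Y^-]=\sum_{k\ge1}\wh X_k\tau^{k-1}/k!$, where the
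operators $\wh X_k$ commute, satisfy $\wh X_k^t=\wh X_k$, and are invariant
under $A\leftrightarrow B$. Moreover,
\begin{gather}
\MM_\nu(\wh X)1=r_\nu Q_\nu,\label{eq:cyc}\\
[\wh X_{k+1},N]=\frac{k+1}\tth\,\big(\wh\be^{\,t}\wh\cL^k\al-\al^t\wh\cL^k\wh\be\,\big).
\label{eq:keyhat}
\end{gather}
\end{proposition}

\begin{proof}
The series $\wh Y^\pm$ are invariant under transposition, hence so are their
logarithms. The exchange $A\leftrightarrow B$ swaps them and changes the sign of
$\eps$, which leaves \eqref{eq:W} unchanged.

The other claims are identities between matrix entries that are continuous in
the parameters and in the numbers $r(c)$. So we may assume that $\eps\ne0$ and
that all $r(c)\ne0$. Let $\Gamma$ multiply $P_\mu$, and each $e_{\la,\square}$
with $\la+\square=\mu$, by $r_\mu/(z)_\mu$. By Theorem \ref{thm:NS} and Lemma
\ref{lem:lax}(iii), conjugation by $\Gamma$ fixes $\al,\al',L,N$ and acts as
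$$
\be\mapsto\wh\be,\qquad AB\,\be'\mapsto\wh\be^{\,t},\qquad
L_+\mapsto r(L)S,\qquad AB\,L_-\mapsto S^tr(L).
$$
Hence it sends $Y^\pm$ to $\wh Y^\pm$, and Proposition \ref{prop:X} gives the
claims.
\end{proof}

\section{Orthogonality}

\subsection{The moment functional}

Define $\varphi\colon\Sym_\C\to\C$ by $\varphi(\MM_\nu)=\de_{\nu\varnothing}$.
For each $F$, the number $\varphi(F)$ is a polynomial in the parameters. By
\eqref{eq:cyc}, $\varphi(F)=\langle F(\wh X)1,1\rangle$. Since the $\wh X_k$
are symmetric, we recover the formal orthogonality relations of
\cite{Ol12,Pe13,Ko18}:
\begin{equation}\label{eq:formal}
\varphi(\MM_\mu\MM_\nu)=\de_{\mu\nu}\,b_\nu\rho_\nu .
\end{equation}

\begin{lemma}\label{lem:p1}
On polynomials in $p_1$, the functional $\varphi$ coincides with the moment
functional of \eqref{eq:rec} with $b=zz'/\tth$.
\end{lemma}

\begin{proof}
By continuity we may take $\eps\ne0$. Then
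$\varphi(p_1^n)=\langle X_1^n1,1\rangle$. Lemma \ref{lem:table} and
\eqref{eq:bil} give $[D,U]=2N+b$ on $\cF$, so $DU^n1=n(n+b-1)U^{n-1}1$. By
Proposition \ref{prop:X}(ii), $X_1$ acts on the vectors $U^n1$ by the recurrence
\eqref{eq:rec}.
\end{proof}

\subsection{A commutator criterion}

Let $\cH$ be a Hilbert space with inner product $(\cdot,\cdot)$ which is an
orthogonal sum of finite-dimensional subspaces $\cH_0,\cH_1,\dots$. Let
$\mathcal D$ be their algebraic sum, and let $N$ act on $\cH_n$ as $n$.

\begin{lemma}\label{lem:comm}
Let $T_1,T_2\colon\mathcal D\to\cH$ be symmetric operators. Suppose that for all
$\psi,\psi'\in\mathcal D$ we have $(T_1\psi,T_2\psi')=(T_2\psi,T_1\psi')$ and
\begin{equation}\label{eq:lip}
|(T_iN\psi,\psi')-(T_i\psi,N\psi')|
\le K\,\|(N+1)^{1/2}\psi\|\,\|(N+1)^{1/2}\psi'\|,\quad i=1,2 .
\end{equation}
Then $T_1$ and $T_2$ are essentially self-adjoint, and their closures commute
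strongly.
\end{lemma}

\begin{proof}
Put $T^\pm=T_1\pm iT_2$, so that $\|T^+\psi\|=\|T^-\psi\|$ on $\mathcal D$. Fix
a real $\chi\in C_c^\infty(0,\infty)$ with $\chi(1)=1$. For $R>0$ put
$$
a=\big(1+(N+1)/R\big)^{-1},\qquad \chi_R=\chi(a).
$$
Then $\chi_R$ maps $\cH$ into $\mathcal D$, and $\chi_R\to1$ strongly as
$R\to\infty$.

Let $T$ be the compression of $T^\pm$ to $\cH_0\oplus\dots\oplus\cH_n$. We have
$[a,T]=R^{-1}a[T,N]a$ and $\|(N+1)^{1/2}a\|^2\le R/4$. So \eqref{eq:lip} gives
$\|[a,T]\|\le K/2$, and therefore $\|[e^{isa},T]\|\le K|s|/2$. By Fourier
inversion, $\|[\chi_R,T]\|\le K'$, with $K'$ independent of $R$ and $n$. Thus
$[\chi_R,T^\pm]$ has norm at most $K'$ on $\mathcal D$.

Let $\psi$ be in the domain of $(T^-)^*$. For $\psi'\in\mathcal D$,
$$
(T^+\chi_R\psi,\psi')=(\psi,\chi_RT^-\psi')
=(\chi_R(T^-)^*\psi,\psi')+(\psi,[\chi_R,T^-]\psi').
$$
Hence $T^+\chi_R\psi$ stays bounded while $\chi_R\psi\to\psi$. A closed graph is
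weakly closed, so $\psi$ lies in the domain of $\overline{T^+}$. This shows that
$(T^-)^*=\overline{T^+}$.

Taking $T_2=0$, we see that $T_1$ is essentially self-adjoint, and the same
holds for $T_2$. In general, $\overline{T^+}$ and its adjoint $\overline{T^-}$
have the same domain and satisfy
$\|\overline{T^+}\psi\|=\|\overline{T^-}\psi\|$. So $\overline{T^+}$ is normal.
Its real and imaginary parts are strongly commuting self-adjoint extensions of
$T_1$ and $T_2$.
\end{proof}

\subsection{The orthogonality measure}

We regard elements of $\Sym_\C$ as polynomial functions on
$\R^\infty=\{(p_1,p_2,\dots)\}$.

\begin{definition}
An \emph{orthogonality measure} is a Borel probability measure $\PP$ on
$\R^\infty$ such that every $F\in\Sym$ is integrable and
$\int F\,d\PP=\varphi(F)$. The parameters are \emph{admissible} if $A+B\in\R$
and $\rho_\nu\ge0$ for all $\nu\in\Y$.
\end{definition}

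For instance, the parameters are admissible for every $\tth$ when
$z'=\bar z\notin\R$, $AB>0$ and $A+B\in\R$. In that case all $\rho_\nu$ are
positive.

\begin{theorem}\label{thm:main}
Let $\tth>0$ and $z,z',A,B\in\C$, with $ABzz'\ne0$.

{\rm(i)} An orthogonality measure exists if and only if the parameters are
admissible.

{\rm(ii)} The orthogonality measure $\PP$ is unique.

{\rm(iii)} The functions $\MM_\nu$ with $\rho_\nu>0$ form an orthogonal basis of
$L^2(\R^\infty,\PP)$, with squared norms $b_\nu\rho_\nu$. The other $\MM_\nu$
vanish almost everywhere.
\end{theorem}

\begin{proof}
\emph{Step 1: necessity.} Suppose $\PP$ exists. By Lemma \ref{lem:p1}, the
variance $ABb\ne0$ and the third central moment $(A+B)ABb$ of $p_1$ are real.
So $A+B\in\R$. Write $\MM_\nu=F_1+iF_2$ with $F_1,F_2\in\Sym$. Then
$\deg F_2<|\nu|$, so $\varphi(\MM_\nu F_2)=0$ by \eqref{eq:formal}. The
imaginary part of this equation is $\int F_2^2\,d\PP=0$. Hence
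$b_\nu\rho_\nu=\int F_1^2\,d\PP\ge0$.

\smallskip

\emph{Step 2: the Hilbert space.} From now on the parameters are admissible. Let
$\Y_+=\{\nu:\rho_\nu>0\}$, and put
$$
\cF_+=\operatorname{span}\{P_\la:\la\in\Y_+\},\qquad
\cE_+=\operatorname{span}\{e_{\la,\square}:\la+\square\in\Y_+\}.
$$
For $\la\in\Y_+$ we have $\rho(c(\square))=\rho_{\la+\square}/\rho_\la\ge0$. So
$r(c(\square))$ is real, and it vanishes exactly when $\la+\square\notin\Y_+$.
By Lemma \ref{lem:lax}(iii), the space $\cF_+\oplus\cE_+$ is invariant under
$\al$, $\wh\be$, $r(L)S$ and their transposes. Their restrictions have real
matrices.

The quadratic polynomial $\rho$ is real at $0$, $1$ and $-\tth$. So $AB$ and
$z+z'$ are real, and complex conjugation either fixes $A$ and $B$ or swaps them.
By Proposition \ref{prop:hat}, the restrictions of the $\wh X_k$ to $\cF_+$ are
real and symmetric. So is the restriction of $\wh\cL$ to $\cE_+$.

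Give $\cF_+$ and $\cE_+$ the Hermitian inner product $(\cdot,\cdot)$ extending
the real one, and let $\cH$ be the completion of $\cF_+$. By \eqref{eq:cyc},
$\cF_+=\{F(\wh X)1:F\in\Sym_\C\}$, and
\begin{equation}\label{eq:iso}
\|F(\wh X)1\|^2=\varphi(\bar FF).
\end{equation}

\emph{Step 3: estimates.} We have $|r(c)|^2\le\operatorname{const}(1+c^2)$ and
$\iota^tL^2\iota=\al^t\al=\tth N$. Hence
\begin{equation}\label{eq:ab}
\|\al\psi\|+\|\wh\be\psi\|\le\operatorname{const}\|(N+1)^{1/2}\psi\|,
\qquad\psi\in\cF_+ .
\end{equation}
The eigenvalues of $L$ in degree $n$ are at most $\max(1,\tth)n$ in modulus. So
each of $\al,\wh\be,\al^t,\wh\be^{\,t},\wh\cL$ changes degree by at most one and
has norm $O(n+1)$ on vectors of degree at most $n$.

Consider the coefficient of $x^{-j}$ in $\eps^{-1}(\wh Y^\pm(x)/x-1)$. It is a
constant for $j=1$. For $j\ge2$ it is a product of $j$ operators, each with the
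two properties just stated. Expanding the logarithm produces a sum over fewer
than $2^j$ compositions of $j$. Thus, for some constant $K$ and all vectors
$\psi\in\cF_+$ and $\eta\in\cE_+$ of degree at most $n$,
$$
\|\eps^{-1}C_j^\pm\psi\|\le K^j(n+j)^j\|\psi\|,\qquad
\|\wh\cL^j\eta\|\le K^j(n+j)^j\|\eta\| .
$$
Also $(n+j)^j/j!\le e^{n+j}$. By \eqref{eq:W}, there is therefore a $\tau_0>0$,
\emph{independent of $\psi$ and $\eta$}, such that
$$
\sum_{k\ge1}\|\wh X_k\psi\|\frac{\tau_0^{k-1}}{k!}<\infty,\qquad
\sum_{k\ge0}\|\wh\cL^k\eta\|\frac{\tau_0^k}{k!}<\infty .
$$
By Nelson's analytic vector theorem \cite[Theorem X.39]{RS}, $\wh\cL$ is
essentially self-adjoint on $\cE_+$. We keep the same notation for its closure.

\smallskip

\emph{Step 4: bounded test functions.} Let $h(y)=\cos y+\sin y$, so that
$h^{(k)}(0)=\pm1$ for all $k$. For real $t$ with $|t|<\tau_0$ define
$T(t)\colon\cF_+\to\cH$ by
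$$
T(t)=\sum_{k\ge0}h^{(k)}(0)\,t^k\,\frac{\wh X_{k+1}}{(k+1)!}.
$$
Let $\cV$ be the real span of these operators. Its elements are symmetric. Any
two of them satisfy $(T_1\psi,T_2\psi')=(T_2\psi,T_1\psi')$, because the
$\wh X_k$ are symmetric and commute. Summing \eqref{eq:keyhat} gives
$$
(T(t)N\psi,\psi')-(T(t)\psi,N\psi')
=\tth^{-1}\Big\{\big(h(t\wh\cL)\al\psi,\wh\be\psi'\big)
-\big(h(t\wh\cL)\wh\be\psi,\al\psi'\big)\Big\}.
$$
By the spectral theorem, $\|h(t\wh\cL)\|\le\sqrt2$. Together with \eqref{eq:ab}
this proves \eqref{eq:lip}. By Lemma \ref{lem:comm}, the elements of $\cV$ are
essentially self-adjoint and their closures commute strongly.

The map $t\mapsto T(t)\psi$ is analytic, and its $(k-1)$st derivative at $0$ is
$\pm\wh X_k\psi/k$. Taking finite differences, we obtain operators
$T_{k,j}\in\cV$ such that
\begin{equation}\label{eq:approx}
\lim_{j\to\infty}T_{k,j}\psi=\wh X_k\psi\qquad\text{for all }\psi\in\cF_+ .
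\end{equation}

\emph{Step 5: existence.} By the spectral theorem we may identify $\cH$ with a
space $L^2(\Sigma,\mu)$ so that each of the countably many operators
$\overline{T_{k,j}}$ is multiplication by a real function $v_{k,j}$. Fix $k$. By
\eqref{eq:approx} and a diagonal argument, along some subsequence of indices $j$
we have $v_{k,j}P_\la\to\wh X_kP_\la$ almost everywhere, for every $\la\in\Y_+$.
Since the $P_\la$ span a dense subspace, at almost every point at least one of
them is nonzero. So along this subsequence $v_{k,j}$ converges almost everywhere
to a real function $x_k$, and $\wh X_k\psi=x_k\psi$ for all $\psi\in\cF_+$.

Let $\psi_0\in L^2(\Sigma,\mu)$ represent the vector $1$. Then
$F(\wh X)1=F(x)\psi_0$, and
$$
\varphi(F)=\int F(x_1,x_2,\dots)\,|\psi_0|^2d\mu .
$$
The image of $|\psi_0|^2\mu$ under $(x_1,x_2,\dots)$ is an orthogonality
measure.

\smallskip

\emph{Step 6: uniqueness and completeness.} Let $\PP$ be any orthogonality
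measure. By \eqref{eq:iso}, the map $F(\wh X)1\mapsto F$ extends to an isometry
$J\colon\cH\to L^2(\PP)$.

Let $T\in\cV$. Then $T=\sum t_k\wh X_k$ with real $t_k$, and the series
converges on each vector of $\cF_+$. So $v=JT1=\sum t_kp_k$ converges in
$L^2(\PP)$. For $\psi=F(\wh X)1$, the partial sums of $\sum t_kp_kF$ converge to
$JT\psi$ in $L^2(\PP)$ and to $vF$ in measure. Hence $JT\psi=v\,J\psi$, and this
relation extends to the domain of $\overline T$. Both $\overline T$ and
multiplication by $v$ are self-adjoint. So $J$ intertwines their resolvents,
and therefore
$$
e^{iv}=Je^{i\overline T}1 .
$$

Apply this to $T_j=s_1T_{1,j}+\dots+s_nT_{n,j}$, with $s_1,\dots,s_n\in\R$. By
\eqref{eq:approx}, $JT_j1\to\sum s_kp_k$ in $L^2(\PP)$. Consequently
$$
e^{i\sum s_kp_k}\in J\cH,\qquad
\int e^{i\sum s_kp_k}d\PP=\lim_{j\to\infty}\big(e^{i\overline{T_j}}1,1\big).
$$
The limit does not depend on $\PP$, which proves (ii). The exponentials span a
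dense subspace of $L^2(\PP)$, so $J$ is onto. Now (iii) follows from
\eqref{eq:cyc}.
\end{proof}

By uniqueness, in the cases treated in \cite{Ol12,Pe13,Ko18} the measure $\PP$
is the image of the z-measure on $\Y$ or on the Thoma cone. For
$B=\bar A=e^{i\omega}$ with $0<\omega<\pi$, Lemma \ref{lem:p1} shows that $p_1$
has the law \eqref{eq:MP} with $b=zz'/\tth$. So in this case $\PP$ has no atoms,
and $p_1$ takes both signs, which is impossible on the Thoma cone.

\subsection{The random profile}

For real $\eps\ne0$, formula \eqref{eq:pk} says that, up to constants, the
numbers $p_k/k$ are the moments of the distribution of contents of a diagram.
This description has an analogue throughout the admissible range. Write
$\langle y\rangle=\sqrt{1+y^2}$.

\begin{proposition}\label{prop:profile}
For admissible parameters there is $\gamma>0$ with the following property. For
$\PP$-almost every $(p_1,p_2,\dots)$ there is a unique distribution $\sigma$ on
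$\R$ such that $e^{\gamma\langle y\rangle}\sigma$ lies in the Sobolev space
$H^{-1}(\R)$ and
$$
p_k=\varphi(p_k)+k\,\sigma(y^{k-1}),\qquad k=1,2,\dots
$$
\end{proposition}

\begin{proof}
For a real polynomial $f=\sum f_ky^k$ put
$$
\Xi(f)=\sum_kf_k\,\frac{p_{k+1}-\varphi(p_{k+1})}{k+1}\in\Sym,\qquad
\psi=\Xi(f)(\wh X)1 .
$$
Then $\psi\perp1$. Applying \eqref{eq:keyhat} to the vector $1$ gives
$N\psi=\tth^{-1}\al^tf(\wh\cL)\wh\be1$. Since $\al^t\al=\tth N$, the operator
$N^{-1}\al^t$ has norm at most $\sqrt\tth$. Hence
$$
\int\Xi(f)^2d\PP\le\tth^{-1}\int f^2d\varpi,
$$
where $\varpi$ is the spectral measure of $\wh\cL$ at the vector $\wh\be1$. By
Step 3 above, $\int e^{2\gamma\langle y\rangle}d\varpi<\infty$ for some
$\gamma>0$.

Let $q_0,q_1,\dots$ be the orthonormal polynomials for the norm
$\|e^{-\gamma\langle y\rangle}f\|_{H^1}$. The inequalities of Sobolev and Bessel
give $\sum q_n(y)^2\le e^{2\gamma\langle y\rangle}$. So $\sum\Xi(q_n)^2$ is
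integrable, hence finite almost surely. Where it is finite, $\Xi$ is a bounded
functional in this norm, and it extends to the required distribution $\sigma$.
The Fourier transform of $\sigma$ is analytic in a strip, so $\sigma$ is
determined by its moments.
\end{proof}

\subsection{Limit transitions}

\begin{corollary}\label{cor:limit}
On the admissible set, the measure $\PP$ is weakly continuous in $(z,z',A,B)$.
In particular, as $A,B\to1$, both the Meixner measures {\rm(}$A,B$ real{\rm)}
and the Meixner--Pollaczek measures {\rm(}$A=\bar B${\rm)} converge to the
Laguerre measure.
\end{corollary}

\begin{proof}
All moments are continuous in the parameters. Along a convergent sequence of
parameters, the measures are therefore tight, and each $F\in\Sym$ is uniformly
integrable. Every limit point is an orthogonality measure for the limiting
parameters, and Theorem \ref{thm:main}(ii) applies.
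\end{proof}

\section{Appendix: arbitrary recurrences in the Schur case}

For $\tth=1$ a free fermion argument is available, and it is not confined to
the Meixner class. Let $(\sigma_n)$ and $(\rho(n))$, $n\in\Z$, be arbitrary real
sequences, and put $\rho_\nu=\prod_{\square\in\nu}\rho(c(\square))$. Define a
doubly infinite matrix by
$$
\mathsf Je_n=e_{n+1}+\sigma_ne_n+\rho(n)e_{n-1}.
$$
Identify the Schur function $S_\la$ with
$e_{\la_1-1}\wedge e_{\la_2-2}\wedge\cdots$. A band matrix $M$ acts on this
space by normally ordered second quantization \cite{KR87}. If $M$ and $M'$
commute, the commutator of their actions is the scalar
$\sum_{i<0\le j}(M_{ij}M'_{ji}-M'_{ij}M_{ji})$.

Let $X_k$ be the action of $\mathsf J^k$. When all $\rho(n)\ne0$, the matrix
$\mathsf J$ is diagonally similar to the symmetric matrix $\wh{\mathsf J}$ with
off-diagonal entries $r(n)=\sqrt{\rho(n)}$. So the $X_k$ commute, and by
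continuity they always do. The top degree part of $X_k$ is multiplication by
$p_k$. Hence there is a unique $\Phi_\nu\in\Sym$ with $\Phi_\nu(X)1=S_\nu$, and
$\Phi_\nu=S_\nu+{}$lower degree terms.

If $\rho(-l)=0$, the specialization of $\Phi_\nu$ to $l$ variables, with centered
power sums, is the usual ratio of determinants built from the polynomials
defined by $\mathsf J$ on $\{n\ge-l\}$. So the $\Phi_\nu$ continue those ratios
in the number of variables. For such generalized Schur functions see
\cite{SV14}.

Put $\varphi(\Phi_\nu)=\de_{\nu\varnothing}$, and let $\wh X_k$ be the action of
$\wh{\mathsf J}^k$. By similarity and continuity again,
$\Phi_\nu(\wh X)1=r_\nu S_\nu$. Thus
$\varphi(\Phi_\mu\Phi_\nu)=\de_{\mu\nu}\rho_\nu$. Assume $\rho(0)\ne0$. Let
$I\subseteq\Z$ be the largest interval containing $0$ such that $\rho(n)\ne0$
whenever $n-1,n\in I$. Let $\wh{\mathsf J}_I$ be the corresponding block of
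$\wh{\mathsf J}$.

\begin{theorem}
The functions $\Phi_\nu$ have an orthogonality measure if and only if all
$\rho_\nu\ge0$. Suppose in addition that every real polynomial in
$\wh{\mathsf J}_I$ is essentially self-adjoint on finitely supported vectors.
Then the measure is unique, and the $\Phi_\nu$ with $\rho_\nu>0$ form an
orthogonal basis in its $L^2$ space.
\end{theorem}

\begin{proof}
Necessity is clear. If all $\rho_\nu\ge0$, then $\wh{\mathsf J}_I$ is real
symmetric. The space $\cF_+$ spanned by the $S_\nu$ with $\rho_\nu>0$ is the
charge zero Fock space over $I$, and $\wh X_k$ acts on it as the second
quantization of $\wh{\mathsf J}_I^k$. If $I$ is finite, so is $\dim\cF_+$, and
the joint spectral measure at the vector $1$ is an orthogonality measure. In
general, replace $\rho(\pm R)$ by $0$ and let $R\to\infty$. Each moment depends
on finitely many entries of $\mathsf J$, so the moments stabilize. As in
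Corollary \ref{cor:limit}, a subsequence converges to an orthogonality measure.

For the second claim, a finite real combination $T=\sum s_k\wh X_k$ is the
second quantization of a real polynomial $M$ in $\wh{\mathsf J}_I$. The matrix
$M$ differs in finitely many entries from the direct sum of its blocks $M_+$ on
$n\ge0$ and $M_-$ on $n<0$. Hence $M_\pm$ are essentially self-adjoint. So is
the second quantization of $M_+$ on particles and $-M_-$ on holes
\cite[\S VIII.10]{RS}. The operator $T$ differs from it by a finite sum of
products of two fermion operators, which is bounded. Thus $T$ is essentially
self-adjoint on $\cF_+$, and Step 6 of the proof of Theorem \ref{thm:main}
applies with $T_j=T$.
\end{proof}

\begin{thebibliography}{BCJ79}

\bibitem[BCJ79]{BCJ79} C. Berg, J. P. R. Christensen, C. U. Jensen,
\emph{A remark on the multidimensional moment problem}, Math. Ann. 243 (1979),
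163--169.

\bibitem[CO18]{CO18} C. Cuenca, G. Olshanski, \emph{Elements of the $q$-Askey
scheme in the algebra of symmetric functions}, arXiv:1808.06179.

\bibitem[DH12]{DH12} P. Desrosiers, M. Halln\"as, \emph{Hermite and Laguerre
symmetric functions associated with operators of Calogero--Moser--Sutherland
type}, SIGMA 8 (2012), 049.

\bibitem[FW17]{FW17} J. Faraut, M. Wakayama, \emph{Hermitian symmetric spaces of
tube type and multivariate Meixner--Pollaczek polynomials}, Math. Scand. 120
(2017), 87--114.

\bibitem[Fu83]{Fu83} B. Fuglede, \emph{The multidimensional moment problem},
Expo. Math. 1 (1983), 47--65.

\bibitem[KR87]{KR87} V. Kac, A. Raina, \emph{Bombay lectures on highest weight
representations of infinite dimensional Lie algebras}, World Scientific, 1987.

\bibitem[KLS10]{KLS10} R. Koekoek, P. Lesky, R. Swarttouw, \emph{Hypergeometric
orthogonal polynomials and their $q$-analogues}, Springer, 2010.

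\bibitem[Ko18]{Ko18} S. Korotkikh, \emph{Transition functions of diffusion
processes on the Thoma simplex}, arXiv:1806.07454.

\bibitem[Ma95]{Ma95} I. G. Macdonald, \emph{Symmetric functions and Hall
polynomials}, 2nd ed., Oxford, 1995.

\bibitem[MR91]{MR91} D. Masson, J. Repka, \emph{Spectral theory of Jacobi
matrices in $l^2(\Z)$ and the $su(1,1)$ Lie algebra}, SIAM J. Math. Anal. 22
(1991), 1131--1146.

\bibitem[Mi23]{Mi23} R. Mickler, \emph{Jack Littlewood--Richardson coefficients
and the Nazarov--Sklyanin Lax operator}, arXiv:2306.11115.

\bibitem[MM23]{MM23} R. Mickler, A. Moll, \emph{Spectral theory of the
Nazarov--Sklyanin Lax operator}, SIGMA 19 (2023), 063.

\bibitem[Mo20]{Mo20} A. Moll, \emph{Gaussian asymptotics of Jack measures on
partitions from weighted enumeration of ribbon paths}, arXiv:2010.13258.

\bibitem[NS13]{NS13} M. Nazarov, E. Sklyanin, \emph{Integrable hierarchy of the
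quantum Benjamin--Ono equation}, SIGMA 9 (2013), 078.

\bibitem[Ok01]{Ok01} A. Okounkov, \emph{$SL(2)$ and z-measures},
arXiv:math/0002135.

\bibitem[OO97]{OO97} A. Okounkov, G. Olshanski, \emph{Shifted Jack polynomials,
binomial formula, and applications}, Math. Res. Lett. 4 (1997), 69--78.

\bibitem[Ol12]{Ol12} G. Olshanski, \emph{Laguerre and Meixner orthogonal bases
in the algebra of symmetric functions}, arXiv:1103.5848.

\bibitem[Ol17]{Ol17} G. Olshanski, \emph{An analogue of big $q$-Jacobi
polynomials in the algebra of symmetric functions}, arXiv:1705.06543.

\bibitem[Pe13]{Pe13} L. Petrov, \emph{$\mathfrak{sl}(2)$ operators and Markov
processes on branching graphs}, arXiv:1111.3399.

\bibitem[Ra05]{Ra05} E. Rains, \emph{$BC_n$-symmetric polynomials}, Transform.
Groups 10 (2005), 63--132.

\bibitem[RS]{RS} M. Reed, B. Simon, \emph{Methods of modern mathematical
physics}, vols. I and II, Academic Press, 1972 and 1975.

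\bibitem[SV14]{SV14} A. N. Sergeev, A. P. Veselov, \emph{Jacobi--Trudy formula
for generalized Schur polynomials}, Moscow Math. J. 14 (2014), 161--168.

\end{thebibliography}

\end{document}
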